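\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Spectral averaging along summable paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral shift function, spectral averaging, infinitesimal spectral flow, adiabatic transport, semifinite von Neumann algebra}
\subjclass{Primary 47A55; Secondary 46L52, 58J30}

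\begin{abstract}
We show that for bounded perturbations the Birman--Solomyak formula needs no hypothesis beyond its own absolute convergence. Along any path on which it converges absolutely, the integral of infinitesimal spectral flow is an absolutely continuous measure and depends only on the endpoints. It satisfies Krein's formula, whenever both sides are defined, for all locally operator Lipschitz functions with limits at infinity. For general paths with compact resolvent differences, the dependence on the path is a winding number. The results hold in semifinite von Neumann algebras, and examples show that the hypotheses cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
For self-adjoint operators $H_0$ and $H_1=H_0+V$ with $V$ of trace class, the Lifshits--Krein formula
\begin{equation}\label{F: Krein}
 \Tr\big(f(H_1)-f(H_0)\big)=\int_\R f'(\lambda)\xi(\lambda)\,d\lambda
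\end{equation}
holds for all test functions $f$ with a single integrable function $\xi$, the spectral shift function \cite{Kr}. Birman and Solomyak \cite{BS} computed $\xi$ by averaging over the segment $H_r=H_0+rV$:
\begin{equation}\label{F: BS}
 \int_\R\phi(\lambda)\xi(\lambda)\,d\lambda=\int_0^1\Tr\big(\dot H_r\,\phi(H_r)\big)\,dr .
\end{equation}
Both formulae extend to semifinite von Neumann algebras \cite{CP,ADS,ACDS}. Peller \cite{Pe} proved that \eqref{F: Krein} holds for all trace class perturbations exactly when $f$ is operator Lipschitz.

The right side of \eqref{F: BS} makes sense for many other perturbations, as Simon \cite{Si} observed for Schr\"odinger operators. Azamov and Sukochev \cite{AS} took it as the definition of $\xi$ and called its integrand the infinitesimal spectral flow. They work in a \emph{trace compatible} affine space $H_0+\mathcal A_0$. This means that the perturbations $V\in\mathcal A_0$ are bounded, that $V\phi(H)$ is trace class for every $H$ in the space and every test function $\phi$, and that it depends continuously on $(V,H)$ in trace norm. Their main result \cite[Theorem 2.9]{AS} is that $\xi$ is independent of the path within this space and satisfies \eqref{F: Krein} for test functions. They also obtain absolute continuity when $\mathcal A_0$ is spanned by its positive elements.

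Azamov and Daniels \cite{AD} proved the same three statements, without positivity, for affine spaces of resolvent comparable operators, placing spectral cut-offs on both sides of $V$. Maximal function classes for relatively trace class perturbations were found in \cite{AP2,APZ}. In all these settings the path stays in an affine space on which $f(H_1)-f(H_0)$ is trace class for every test function. More general paths occur in the integral formulae for spectral flow \cite{CPS,Wa}, but at energies outside the essential spectrum.

In this note we remove the affine space. Let $E_r$ be the spectral measure of $H_r$. Our only assumption on a path of bounded perturbations is that \eqref{F: BS} converges absolutely, in the sense that
\begin{equation}\label{F: summable}
 \int_0^1\big\|E_r(\Delta)\dot H_rE_r(\Delta)\big\|_1\,dr<\infty
 \quad\text{for every bounded interval }\Delta .
\end{equation}
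We call such a path \emph{summable}. When $\dot H_r\ge0$, this says only that the averaged measure is locally finite. The main result, Theorem~\ref{T: main}, states that $\xi$ is then absolutely continuous and depends only on $H_0$ and $H_1$. It also gives Krein's formula, whenever both sides are defined, for locally operator Lipschitz functions with limits at $\pm\infty$. The difference $f(H_1)-f(H_0)$ need not be trace class for test functions, even for $-\nabla^2+V$ with $V$ bounded and integrable. It always becomes trace class after $H_1$ is conjugated by a suitable unitary of the form $1+\text{compact}$, and Krein's formula then holds again.

There is a converse: if the left side of \eqref{F: Krein} is defined for all test functions, then the segment from $H_0$ to $H_1$ is summable. For $H_0$ bounded below we find all summable segments. It is enough that the infinitesimal spectral flow be defined at the two endpoints. Without semiboundedness, it can be defined on a whole line while \eqref{F: BS} converges to a measure with an atom.

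Theorem~\ref{T: general} treats unbounded perturbations and assumes \eqref{F: summable} only near each point of a given open set of energies. Absolute continuity always holds there. If the resolvent differences are compact, two paths with the same endpoints give functions that differ by the winding number of the Cayley transform, an invariant familiar from spectral flow \cite{BLP,Wa}.

The proof uses Kato's adiabatic transport \cite{Ka}, with spectral projections replaced by a quadratic partition of unity in the energy, as in the IMS localization formula \cite[Theorem 3.2]{CFKS}. The transport turns a summable path into one that is locally of trace class. The transporting unitary differs from $1$ by a compact operator, so it does not affect traces, by a variant of a lemma of Helton and Howe \cite{HH}. We do not treat functions that are not locally operator Lipschitz.

\section{Results}
Let $\N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. All operators are affiliated with $\N$. We put $\|X\|_p=\tau(|X|^p)^{1/p}$ and $\LL^p=\{X\in\N:\|X\|_p<\infty\}$, a Banach space with the norm $\|\cdot\|+\|\cdot\|_p$. The operator norm closure of $\LL^1$ is the ideal $\K$ of $\tau$-compact operators. A Banach space valued function is called \emph{absolutely continuous} if it is an indefinite Bochner integral. Statements about derivatives in $r$ are meant for almost every $r$.

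We use two known results. The first is Krein's theorem in the form of \cite[Theorem 3.1]{ADS}.

\smallskip\noindent
\textbf{(K)} If $A=A^*$ and $W=W^*\in\LL^1$, there is $\eta\in L^1(\R)$ with $\int\eta=\tau(W)$ such that, whenever $G'\in C_c^\infty(\R)$, the operator $G(A+W)-G(A)$ lies in $\LL^1$ and has trace $\int G'\eta$.

\smallskip
The second concerns operator Lipschitz functions; see \cite{AP1} and \cite[\S\S1, 2, 4]{Pe}.

\smallskip\noindent
\textbf{(OL)} An operator Lipschitz function $f$ is differentiable everywhere. Its divided difference, defined as $f'$ on the diagonal, equals $\sum_na_n(x)b_n(y)$ for all $x,y$, where $a_n,b_n$ are continuous and $\sum|a_n|^2$, $\sum|b_n|^2$ are bounded. For bounded self-adjoint $A,B$ we have $f(B)-f(A)=\sum_na_n(B)(B-A)b_n(A)$ in the weak operator topology.

\smallskip
A function is \emph{locally operator Lipschitz} if it agrees on each compact interval with an operator Lipschitz function.

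A \emph{path} is a family $\Gamma=\{H_r\}_{r\in[0,1]}$ of self-adjoint operators such that $R_r=(H_r+i)^{-1}$ is absolutely continuous in $\N$. It is of \emph{bounded type} if $H_r=H_0+V_r$ with $V_r$ absolutely continuous in $\N$. It is of \emph{compact type} if $R_r-R_0\in\K$ for all $r$, or equivalently if $\dot R_r\in\K$. We write $u_r=1-2iR_r$ for the Cayley transform. For a bounded interval $\Delta$ put
$$
 \dot H_r^\Delta=-(H_r+i)E_r(\Delta)\,\dot R_r\,(H_r+i)E_r(\Delta).
$$
This operator is self-adjoint, because $\dot u_ru_r^*$ is skew-adjoint. For a path of bounded type it equals $E_r(\Delta)\dot V_rE_r(\Delta)$.

A bounded open interval $\Delta$ is a \emph{window} if $\int_0^1\|\dot H_r^\Delta\|_1\,dr<\infty$. The path is \emph{summable} if every bounded open interval is a window. It is \emph{locally summable} on an open set $I\subset\R$ if $I$ is a union of windows. In that case the formula
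$$
 \Phi_r(g)=\tau\big(g(H_r)\dot H_r^\Delta\big),\qquad g\text{ bounded, Borel and zero outside a window }\Delta,
$$
is consistent on overlapping windows. For almost every $r$ it defines a real Radon measure $\Phi_r$ on $I$, the infinitesimal spectral flow, and $|\Phi_r|(\Delta)\le\|\dot H_r^\Delta\|_1$. The \emph{spectral shift measure} of $\Gamma$ is the Radon measure
\begin{equation}\label{F: def}
 \xi(g)=\int_0^1\Phi_r(g)\,dr .
\end{equation}
Measurability is supplied by the following lemma.

\begin{lemma}\label{L: meas}
A Bochner measurable function $[0,1]\to\N$ with values in $\LL^1$ is Bochner measurable in $\LL^1$.
\end{lemma}
\begin{proof}
Let $h_k\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/k]$ and to $1$ on $[2/k,\infty)$. If $X,X_0\in\K$ and $\|X-X_0\|<1/(2k)$, then
$\tau(E_{|X|}(1/k,\infty))\le\tau(E_{|X_0|}(1/(2k),\infty))<\infty$.
So the norm continuous map $X\mapsto Xh_k(|X|)$ has supports of locally bounded trace, and is therefore continuous from $\K$ to $\LL^1$. For $X\in\LL^1$ we have $Xh_k(|X|)\to X$ in $\LL^1$.
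\end{proof}

Indeed, for $\chi\in C_c(\Delta)$ the function $\chi(H_r)\dot H_r^\Delta\chi(H_r)$ is Bochner measurable in $\N$. Letting $\chi\uparrow1_\Delta$ and using lower semicontinuity of $\|\cdot\|_1$, we see that $\|\dot H_r^\Delta\|_1$ is measurable. The lemma shows that $\Phi_r(g)$ is measurable for $g\in C_c(\Delta)$, and hence for bounded Borel $g$.

A function that is constant near $+\infty$ and near $-\infty$ is \emph{admissible} for $\Gamma$ if the two constants coincide or $\Gamma$ is of bounded type.

\begin{lemma}\label{L: deriv}
Let $\phi$ be smooth and admissible. Then $F_r=\phi(H_r)$ is absolutely continuous in $\N$, and the following hold.
\begin{enumerate}
\item[(a)] If $\psi$ is smooth and admissible and $\phi$ is constant on $\supp\psi$, then $\psi(H_r)\dot F_r\psi(H_r)=0$.
\item[(b)] If $\Gamma$ is of compact type, then $\dot F_r\in\K$.
\item[(c)] If $\Delta$ is a window, then $\|E_r(\Delta)\dot F_rE_r(\Delta)\|_1\le C\|\dot H_r^\Delta\|_1$ with $C$ independent of $r$. Moreover, $\tau(g(H_r)E_r(\Delta)\dot F_rE_r(\Delta))=\Phi_r(g\phi')$ for bounded Borel $g$ vanishing outside $\Delta$.
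\end{enumerate}
\end{lemma}
\begin{proof}
Given absolute continuity, (a) follows by differentiating $(F_r-c)\psi(H_r)=0$, where $c$ is the constant value, and multiplying on the left by $\psi(H_r)$.

Suppose first that $\phi(+\infty)=\phi(-\infty)$. Then $F_r=\sum_{n\in\mathbb Z}c_nu_r^n$ with rapidly decreasing coefficients. The derivative of $u_r^n$ is a sum of $|n|$ terms $\sgn(n)u_r^k\dot u_ru_r^{n-1-k}$. This gives absolute continuity and (b). Since $E_r(\Delta)\dot u_rE_r(\Delta)=2iR_r\dot H_r^\Delta R_r$, and $2i(x+i)^{-2}$ is the derivative of $(x-i)/(x+i)$, it also gives (c).

Otherwise $\Gamma$ is of bounded type. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\phi_n=\phi\,\chi(\cdot/n)$. For large $n$ we have $\phi-\phi_n=\rho(\cdot/n)$, where $\rho$ is fixed and $\rho'\in C_c^\infty(\R)$. Duhamel's formula gives
$$\|\rho(H_r/n)-\rho(H_s/n)\|\le Cn^{-1}\|V_r-V_s\|.$$
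Hence the derivatives of $\phi_n(H_r)$ converge in $L^1([0,1];\N)$, and $F_r$ is an indefinite integral of their limit. This proves absolute continuity and (b). For (c), apply (a) to $\phi-\phi_n$ with $n$ large and $\psi\in C_c^\infty(\R)$ equal to $1$ on $\Delta$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L: transport}
Let $\Gamma$ be locally summable on $I$, and let $S\subset I$ be compact. There is an absolutely continuous family of unitaries $U_r\in\N$, with $U_0=1$, which has the following property. Write $\tilde g_r=U_r^*g(H_r)U_r$. If $\phi$ is smooth and admissible and $\supp\phi'\subset S$, then $\tilde\phi_r-\tilde\phi_0$ is absolutely continuous in $\LL^1$, and
\begin{equation}\label{F: transport}
 \tau\Big(\tilde g_r\,\frac{d\tilde\phi_r}{dr}\Big)=\Phi_r(g\phi')\qquad\text{for all bounded Borel }g.
\end{equation}
If $\Gamma$ is of compact type, then $U_r-1\in\K$.
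\end{lemma}
\begin{proof}
Let $\hat\R$ be $[-\infty,+\infty]$ if $\Gamma$ is of bounded type, and the circle $\R\cup\{\infty\}$ otherwise. The windows in $I$ and the components of $\hat\R\setminus S$ form an open cover of $\hat\R$. Choose real, smooth, admissible functions $\psi_1,\dots,\psi_n$ with $\sum\psi_j^2=1$, each supported in a member of this cover. Put
$$
 \Psi_j=\psi_j(H_r),\qquad K_r=\sum_j\dot\Psi_j\Psi_j .
$$
Differentiating $\sum\Psi_j^2=1$ shows that $K_r^*=-K_r$. As $K$ is Bochner integrable, the equation $\dot U_r=K_rU_r$, $U_0=1$, has a unitary solution. If $\Gamma$ is of compact type, then $K_r\in\K$ by Lemma~\ref{L: deriv}(b), so $U_r-1=\int_0^rK_sU_s\,ds\in\K$.

Let $F=\phi(H_r)$. Differentiating $[F,\Psi_j]=0$ gives $[F,\dot\Psi_j]=[\Psi_j,\dot F]$. Therefore
$$
 [F,K_r]=\sum_j[\Psi_j,\dot F]\Psi_j=\sum_j\Psi_j\dot F\Psi_j-\dot F,
$$
and
$$
 \frac{d\tilde\phi_r}{dr}=U_r^*\big(\dot F+[F,K_r]\big)U_r=\sum_jU_r^*\Psi_j\dot F\Psi_jU_r .
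$$
If $\psi_j$ is supported in a component of $\hat\R\setminus S$, then $\phi$ is constant on that component. The $j$th term then vanishes by Lemma~\ref{L: deriv}(a), and $\psi_j\phi'=0$. If $\psi_j$ is supported in a window, the $j$th term is Bochner integrable in $\LL^1$ by Lemmas~\ref{L: meas} and~\ref{L: deriv}(c). It contributes $\Phi_r(g\psi_j^2\phi')$ to the trace. Summing over $j$ gives \eqref{F: transport}.
\end{proof}

The proof of absolute continuity uses the cap functions of \cite{AS,AD}.

\begin{prop}\label{P: ac}
If $\Gamma$ is locally summable on $I$, then $\xi$ is absolutely continuous on $I$.
\end{prop}
\begin{proof}
Let $[\lambda-\delta,\lambda+4\delta]\subset I$ and $J=(\lambda-\delta,\lambda+\delta)$. Take a smooth function $\sigma$ equal to $0$ to the left of $J$ and to $1$ to the right of $J$, with $\sigma'>0$ on $J$. Let $N\subset J$ be a Borel null set. The sets $M=\sigma(N)$ and $N'=\sigma^{-1}(1-M)\subset J$ are also null. By Fubini's theorem there is $t\in(2\delta,3\delta)$ with $|\xi|(t+N')=0$.

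Put $\theta=\sigma-\sigma(\cdot-t)$, and apply Lemma~\ref{L: transport} with $S=\supp\theta$. Then $\tilde\theta_1-\tilde\theta_0\in\LL^1$. Let $\eta$ be the function given by (K) for this pair. For $G\in C_c^\infty(\R)$, formula \eqref{F: transport} with $\phi=G\circ\theta$ and $g=1$ gives
$$
 \int G'\eta=\tau\big(G(\tilde\theta_1)-G(\tilde\theta_0)\big)=\xi\big((G'\circ\theta)\,\theta'\big).
$$
Thus the image of the measure $\theta'\xi$ under $\theta$ differs from $\eta\,d\lambda$ by a multiple of Lebesgue measure. In particular it vanishes on $M$. Since $\theta^{-1}(M)=N\cup(t+N')$, we obtain $\int_N\sigma'\,d\xi=0$. As $N$ is arbitrary and $\sigma'>0$ on $J$, the measure $\xi$ is absolutely continuous on $J$.
\end{proof}

From now on $\xi$ also denotes the density. Next we prove a trace formula that contains the transporting unitary. The treatment of operator Lipschitz functions follows Peller \cite{Pe}.

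\begin{prop}\label{P: twisted}
Let $\Gamma$ be locally summable on $I$. Let $f$ be admissible and locally operator Lipschitz, with $\supp f'\subset I$. Then there is a unitary $U\in\N$ such that
\begin{equation}\label{F: twisted}
 U^*f(H_1)U-f(H_0)\in\LL^1,\qquad \tau\big(U^*f(H_1)U-f(H_0)\big)=\int_If'\xi\,d\lambda .
\end{equation}
If $\Gamma$ is of compact type, one can take $U\in1+\K$.
\end{prop}
\begin{proof}
Choose a smooth $\phi$ with $\phi'\in C_c^\infty(I)$ and $\phi(-\infty)=f(-\infty)$, having the same increment as $f$ over each component of $I$. Then $\phi$ is admissible, and $f-\phi$ has compact support in $I$. Choose real $\chi,\theta\in C_c^\infty(I)$ with $\chi=1$ on $\supp(f-\phi)$ and $\theta(x)=x$ on $\supp\chi$. Let $f_1$ be operator Lipschitz and equal to $f-\phi$ on $\supp\chi$. Then
$$f=\phi+\chi\cdot(f_1\circ\theta).$$
Apply Lemma~\ref{L: transport} with $S$ containing the supports of $\phi',\chi,\theta$, and put $U=U_1$. The lemma gives \eqref{F: twisted} for $\phi$. It remains to treat the family $C_rf_1(A_r)$, where $C_r=\tilde\chi_r$ and $A_r=\tilde\theta_r$.

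Let $a_n,b_n$ be given by (OL) for $f_1$, and put $T_{B,A}X=\sum a_n(B)Xb_n(A)$. Write $X\in\LL^1$ as $X_1X_2$ with $\|X_1\|_2^2=\|X_2\|_2^2=\|X\|_1$. The Cauchy--Schwarz inequality gives
$$
 \sum_{n\ge m}\|a_n(B)Xb_n(A)\|_1\le C\|X_1\|_2\Big(\sum_{n\ge m}\|X_2b_n(A)\|_2^2\Big)^{1/2}.
$$
Hence $\|T_{B,A}X\|_1\le C'\|X\|_1$. Moreover, for fixed $A$ and $X$ the series converges in trace norm uniformly in $B$, so $T_{B,A}X$ is trace norm continuous in $B$. Now
$$
 C_sf_1(A_s)-C_rf_1(A_r)=(C_s-C_r)f_1(A_s)+C_rT_{A_s,A_r}(A_s-A_r)\in\LL^1.
$$
It follows that $r\mapsto\tau(C_rf_1(A_r)-C_0f_1(A_0))$ is absolutely continuous. Since $C_r$ commutes with $A_r$ and $\sum a_nb_n=f_1'$, its derivative is
$$
 \tau\big(f_1(A_r)\dot C_r\big)+\tau\big(C_rf_1'(A_r)\dot A_r\big).
$$
By \eqref{F: transport} this equals $\Phi_r\big((\chi\cdot(f_1\circ\theta))'\big)$. Integrating over $r$ completes the proof.
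\end{proof}

\begin{lemma}\label{L: zero}
Let $U\in\N$ be unitary, $A\in\N$, and $X=U^*AU-A\in\LL^1$. Then $\tau(X)=0$ if either \textup{(a)} $U-1\in\K$, or \textup{(b)} $A=A^*\in\K$.
\end{lemma}
\begin{proof}
(a) Let $e_n$ be the spectral projection of $U$ for $\{|z-1|>1/n\}$, and let $e$ be the projection onto $\ker(U-1)$. Since $e_n$ has finite trace and commutes with $U$, we have $\tau(e_nXe_n)=0$. Also $eXe=0$, and $e_n+e\uparrow1$. Hence $\tau(X)=0$.

(b) Apply (K) to $A$ and $X$. For $G\in C_c^\infty(\R\setminus\{0\})$ we have $G(A)\in\LL^1$, so $\int G'\eta=\tau(U^*G(A)U)-\tau(G(A))=0$. Thus the integrable function $\eta$ is constant on each half-line, and $\tau(X)=\int\eta=0$.
\end{proof}

\begin{cor}\label{C: Krein}
Let $\Gamma$ be of compact type and locally summable on $I$.
\begin{enumerate}
\item[(a)] Let $f$ be as in Proposition~\ref{P: twisted}. The trace formula in \eqref{F: twisted} holds for every unitary $U\in1+\K$ such that $U^*f(H_1)U-f(H_0)\in\LL^1$. In particular, if $f(H_1)-f(H_0)\in\LL^1$, then its trace is $\int_I f'\xi$.
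\item[(b)] If $\Gamma$ is also of bounded type, then every other path with these three properties and the same endpoints gives the same $\xi$ on $I$.
\end{enumerate}
\end{cor}
\begin{proof}
If $U$ and $U'$ are two such unitaries, apply Lemma~\ref{L: zero}(a) to the unitary $U^*U'$ and the operator $U^*f(H_1)U$. This proves (a). For paths of bounded type, every $g\in C_c^\infty(I)$ is the derivative of an admissible function $f$. By (a), the number $\xi(g)$ is determined by $f(H_0)$ and $f(H_1)$.
\end{proof}

\begin{cor}\label{C: limits}
Let $\Gamma$ be of bounded and compact type and locally summable on $\R$. Let $f$ be real and locally operator Lipschitz, with finite or infinite limits at $\pm\infty$. If $f(H_1)=f(H_0)+W$ with $W\in\LL^1$, and $f'\xi\in L^1(\R)$, then $\tau(W)=\int f'\xi$.
\end{cor}
\begin{proof}
Let $\eta$ be given by (K) for $f(H_0)$ and $W$, and let $Z=\{f(-\infty),f(+\infty)\}$. Choose $G_n$ with $G_n'\in C_c^\infty(\R\setminus Z)$, $0\le G_n'\le1$ and $G_n'\to1$ off $Z$. The function $G_n\circ f$ is admissible and locally operator Lipschitz. By (K) and Corollary~\ref{C: Krein}(a),
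$$\int G_n'\eta=\int(G_n'\circ f)f'\xi .$$
Since $f'=0$ almost everywhere on $f^{-1}(Z)$, dominated convergence gives the result.
\end{proof}

For paths that are not of bounded type we need the winding number; cf.\ \cite{HS,Wa}. Let $\gamma$ be a norm continuous loop of invertible elements of $1+\K$, based at $1$. If $\gamma-1$ is absolutely continuous in $\LL^1$, put
$$
 w(\gamma)=\frac1{2\pi i}\int\tau(\gamma_r^{-1}\dot\gamma_r)\,dr .
$$
This is additive under pointwise products. It vanishes if $\sup\|\gamma_r-1\|<1$, since the integrand is then the derivative of $\tau(\log\gamma_r)$. So $w$ is locally constant in the uniform norm. By piecewise linear approximation it extends to a homotopy invariant of all continuous loops. The extension is additive and is unchanged by conjugation with a fixed unitary.

\begin{prop}\label{P: winding}
Let $\Gamma$ be a closed path of compact type, locally summable on $I$. Then $\xi=w(u_0^*u_r)$ almost everywhere on $I$.
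\end{prop}
\begin{proof}
Take a real $g\in C_c^\infty(I)$ with $\int g=1$. Such functions span $C_c^\infty(I)$, so it suffices to show that $\xi(g)=w(u_0^*u_r)$. Put $G(x)=\int_{-\infty}^xg$ and $v_r=e^{2\pi iG(H_r)}$. The linear homotopy from $G$ to $\frac12+\frac1\pi\arctan x$ deforms $v_0^*v_r$ to $u_0^*u_r$ through loops in $1+\K$. Hence $w(v_0^*v_r)=w(u_0^*u_r)$.

Apply Lemma~\ref{L: transport} with $S=\supp g$ to the admissible function $e^{2\pi iG}$, and put $\tilde v_r=U_r^*v_rU_r$. Then
$$
 \frac1{2\pi i}\int_0^1\tau\Big(\tilde v_r^*\,\frac{d\tilde v_r}{dr}\Big)dr=\xi(g).
$$
The path $\tilde v$ runs from $v_0$ to $U_1^*v_0U_1$ within $v_0+\LL^1$, so $[U_1,v_0]\in\LL^1$. We close it as follows.

Let $A=\arg U_1\in\K$, with $\arg$ taking values in $(-\pi,\pi]$. Choose a smooth function $h$ on the circle that agrees with $\arg$ near $1$. Then $A-h(U_1)$ has support of finite trace, and $[h(U_1),v_0]\in\LL^1$ by Fourier expansion. Hence $[A,v_0]\in\LL^1$. The path $c_s=e^{-isA}v_0e^{isA}$, $s\in[0,1]$, is thus of class $C^1$ in $v_0+\LL^1$ and has the same endpoints as $\tilde v$. By Lemma~\ref{L: zero}(b),
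$$\tau(c_s^*\dot c_s)=i\tau(A-v_0^*Av_0)=0.$$
Let $\gamma$ be $\tilde v$ followed by $c$ reversed. Then $w(v_0^*\gamma)=\xi(g)$.

On the other hand, $\gamma=W^*\hat vW$. Here $W$ is the loop in $1+\K$ formed by $U_r$ followed by $e^{i(1-s)A}$, and $\hat v$ is $v$ followed by the constant path. From $v_0^*\gamma=(v_0^*W^*v_0)(v_0^*\hat v)W$ we get
$$w(v_0^*\gamma)=-w(W)+w(v_0^*v_r)+w(W)=w(u_0^*u_r).\qedhere$$
\end{proof}

We say that $\Gamma$ is of \emph{relatively bounded type} if $H_r=H_0+V_r$, where each $V_r$ is symmetric on $\dom H_0$ with $H_0$-bound less than $1$, and $V_rR_0$ is absolutely continuous in $\N$. This includes the paths of bounded type. For summable paths of this kind, compactness is automatic.

\begin{prop}\label{P: relative}
A summable path of relatively bounded type is of compact type. Two such paths with the same endpoints give the same $\xi$.
\end{prop}
\begin{proof}
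By the Kato--Rellich theorem, $1+V_rR_0$ is invertible and $R_r=R_0(1+V_rR_0)^{-1}$. So $\dot R_r=-R_r\dot V_rR_r$, where $\dot V_r$ is symmetric on $\dom H_0=\dom H_r$ and $H_r$-bounded. Both $\dot V_rR_r$ and $R_r\dot V_r\subset(\dot V_rR_r^*)^*$ are bounded. With $E=E_r((-n,n))$ we have $\|(1-E)R_r\|\le1/n$, and therefore
$$
 \|\dot R_r-E\dot R_rE\|\le\big(\|\dot V_rR_r\|+\|R_r\dot V_r\|\big)/n .
$$
Summability gives $E\dot R_rE\in\LL^1$. Hence $\dot R_r\in\K$.

It follows that $R_0V_rR_0=(R_0-R_r)(1+V_rR_0)\in\K$. So for $s\in[0,1]$,
$$
 (H_0+sV_r+i)^{-1}-R_0=-sR_0V_rR_0(1+sV_rR_0)^{-1}\in\K,
$$
and this operator is jointly continuous in $(s,r)$. Given two paths, follow the first and then the second reversed. Letting $s$ go from $1$ to $0$ contracts the resulting loop $u_0^*u_r$ within $1+\K$. Proposition~\ref{P: winding} completes the proof.
\end{proof}

We now turn to straight segments. Let $\V(H_0)$ be the real vector space of self-adjoint $V\in\N$ such that
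$$
 PVP\in\LL^1\quad\text{and}\quad|R_0|^{1/2}VP\in\LL^2\qquad\text{for all }P=E_0([-a,a]),\ a>0 .
$$

\begin{prop}\label{P: segments}
Let $V=V^*\in\N$ and $H_1=H_0+V$.
\begin{enumerate}
\item[(a)] Every piecewise linear path in $H_0+\V(H_0)$ is summable.
\item[(b)] We have $f(H_1)-f(H_0)\in\LL^1$ for all $f\in C_c^\infty(\R)$ if and only if $R_0VP\in\LL^1$ for all $P$ as above. In that case $V\in\V(H_0)$.
\item[(c)] If $H_0$ is bounded below, then $V\in\V(H_0)$ if and only if $E_j(\Delta)VE_j(\Delta)\in\LL^1$ for $j=0,1$ and all bounded intervals $\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
For $b\ge1$ and $a\ge2(b+\|V\|)$ put
$$P=E_0([-a,a]),\quad Q=1-P,\quad P'=E_1([-b,b]),\quad h=H_1P',\quad Y=QP'.$$
Multiplying $H_0P'=P'h-VP'$ by $Q$ gives
\begin{equation}\label{F: Y}
 H_0Y=Yh-QVY-QVPP'.
\end{equation}
Let $M=|H_0|^{-1}Q$, so that $\|M\|\le1/a$. For $\alpha\in\{0,\frac12\}$ the bounded operator $Z=|H_0|^\alpha Y$ satisfies
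$$
 Z=\sgn(H_0)M^{1-\alpha}\big(M^\alpha Zh-VM^\alpha Z\big)-\sgn(H_0)M^{1-\alpha}VPP',
$$
with the convention $M^0=Q$. The first term on the right is a linear map of $Z$ whose norm is at most $(b+\|V\|)/a\le\frac12$, both on $\N$ and for each norm $\|\cdot\|_p$. The Neumann series gives
\begin{equation}\label{F: Neumann}
 \|Y\|_1\le2\|MVP\|_1,\qquad\big\||H_0|^{1/2}Y\big\|_2\le2\|M^{1/2}VP\|_2 .
\end{equation}

(a) Let $V,V'\in\V(H_0)$. Writing $P'=PP'+Y$ and using \eqref{F: Neumann}, we get
$$
 \|P'V'P'\|_1\le\|PV'P\|_1+4\|M^{1/2}VP\|_2\|M^{1/2}V'P\|_2+4\|V'\|\,\|M^{1/2}VP\|_2^2 .
$$
When $V$ runs over a segment, one value of $a$ serves throughout, and the right side stays bounded. This proves (a), and also the ``only if'' part of (c).

(b) We have $R_1-R_0=-R_1VR_0$, $R_0=(1+R_0V)R_1$ and $R_1=(1-R_1V)R_0$. So $R_0VP\in\LL^1$ if and only if $(R_1-R_0)P\in\LL^1$. For $f\in C_c^\infty(\R)$ and $f_1(x)=f(x)/(x+i)$,
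$$
 (R_1-R_0)f(H_0)=R_1\big(f(H_0)-f(H_1)\big)+f_1(H_1)-f_1(H_0).
$$
This proves the ``only if'' part. Conversely, let $\supp f\subset[-b,b]$. Then $(f(H_1)-f(H_0))Q=f(H_1)Y^*\in\LL^1$ by \eqref{F: Neumann}. Also $\|(u_1^n-u_0^n)P\|_1\le|n|\,\|(u_1-u_0)P\|_1$ for $n\in\mathbb Z$, so $(f(H_1)-f(H_0))P\in\LL^1$ by Fourier expansion. Finally, $R_0VP\in\LL^1$ implies that $PVP$ and $PV|R_0|VP$ lie in $\LL^1$, that is, $V\in\V(H_0)$.

(c) Adding a constant, assume that $H_0,H_1\ge1$. By hypothesis,
$T=P'PVPP'-P'VP'\in\LL^1$. Put $N=Y^*Y$. From \eqref{F: Y} we have $Y^*VPP'=Nh-Y^*H_0Y-Y^*VY$. Expanding $P'VP'$ with $P'=PP'+Y$ then gives
\begin{equation}\label{F: T}
 T=2Y^*H_0Y+Y^*VY-Nh-hN\ \ge\ LN+NL,
\end{equation}
where $L=a-\frac12\|V\|-h\ge1$. Hence
$$
 0\le N=\int_0^\infty e^{-tL}(LN+NL)e^{-tL}\,dt\le\int_0^\infty e^{-tL}Te^{-tL}\,dt\in\LL^1 .
$$
So $N\in\LL^1$, and the equality in \eqref{F: T} shows that $Y^*H_0Y\in\LL^1$. Write $P_j^a=E_j([-a,a])$ and $Q_j^a=1-P_j^a$. We have proved that $H_0^{1/2}Q_0^aP_1^b\in\LL^2$ for $a\ge2(b+\|V\|)$. By symmetry, $H_1^{1/2}Q_1^aP_0^b\in\LL^2$. With $a'=2(a+\|V\|)$ it follows that
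\begin{align*}
 H_1^{-1/2}Q_1^aVP_0^b&=H_1^{1/2}Q_1^aP_0^b-H_1^{-1/2}Q_1^aP_0^b\,(H_0P_0^b)\in\LL^2,\\
 P_1^aVP_0^b&=P_1^aP_0^{a'}VP_0^b+(Q_0^{a'}P_1^a)^*VP_0^b\in\LL^2 .
\end{align*}
Thus $H_1^{-1/2}VP_0^b\in\LL^2$. Since $H_0^{-1/2}H_1^{1/2}$ is bounded, $V\in\V(H_0)$.
\end{proof}

The two theorems below collect what has been proved. The first follows from Propositions~\ref{P: ac}, \ref{P: twisted}, \ref{P: relative} and~\ref{P: segments} and Corollaries~\ref{C: Krein} and~\ref{C: limits}.

\begin{thm}\label{T: main}
Let $H_0$ be a self-adjoint operator affiliated with $\N$, and let $\{H_r\}$ be an absolutely continuous path of bounded perturbations of $H_0$ satisfying \eqref{F: summable}. Define $\xi$ by \eqref{F: def}.
\begin{enumerate}
\item[(i)] The measure $\xi$ is absolutely continuous.
\item[(ii)] All such paths from $H_0$ to $H_1$ give the same $\xi$.
\item[(iii)] Let $f$ be real and locally operator Lipschitz, with finite or infinite limits at $\pm\infty$. If $f(H_1)$ is an $\LL^1$ perturbation of $f(H_0)$ and $f'\xi\in L^1(\R)$, then
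$$\tau\big(f(H_1)-f(H_0)\big)=\int_\R f'(\lambda)\xi(\lambda)\,d\lambda .$$
\item[(iv)] For every locally operator Lipschitz $f$ with $f'$ of compact support, there is a unitary $U\in1+\K$ with $U^*f(H_1)U-f(H_0)\in\LL^1$. For every such $U$, the trace of this operator is $\int f'\xi$.
\end{enumerate}
Moreover, for $V=V^*\in\N$ the segment $H_0+rV$ satisfies \eqref{F: summable} in each of the following cases:
\begin{enumerate}
\item[(v)] $f(H_0+V)-f(H_0)\in\LL^1$ for all $f\in C_c^\infty(\R)$;
\item[(vi)] $H_0$ is bounded below, and $E_r(\Delta)VE_r(\Delta)\in\LL^1$ for $r=0,1$ and all bounded intervals $\Delta$.
\end{enumerate}
\end{thm}

The second follows from Propositions~\ref{P: ac}, \ref{P: winding} and~\ref{P: relative} and Corollary~\ref{C: Krein}.

\begin{thm}\label{T: general}
Let $\Gamma$ be any path that is locally summable on an open set $I$. Then $\xi$ is absolutely continuous on $I$. Suppose in addition that $\Gamma$ is of compact type.
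\begin{enumerate}
\item[(i)] Krein's formula holds for every admissible locally operator Lipschitz $f$ such that $\supp f'\subset I$ and $f(H_1)-f(H_0)\in\LL^1$.
\item[(ii)] Let $\Gamma'$ be a second such path with the same endpoints. Then $\xi_\Gamma-\xi_{\Gamma'}$ is constant on $I$, and equals the winding number of the Cayley transform along $\Gamma$ followed by $\Gamma'$ reversed.
\end{enumerate}
Summable paths of relatively bounded type are of compact type, and for two of them the constant in \textup{(ii)} is zero.
\end{thm}

Theorem~\ref{T: main} contains \cite[Theorem 2.9]{AS}. Piecewise smooth paths in a trace compatible space are summable, and Proposition~\ref{P: segments}(b) gives $f(H_1)-f(H_0)\in\LL^1$ for test functions. For piecewise linear paths it suffices that $V\phi(H_0)\in\LL^1$ at the single operator $H_0$, and no topology is needed. When $H_0$ is bounded below, Proposition~\ref{P: segments} shows that $H_0+\V(H_0)$ is the largest affine space of bounded perturbations of $H_0$ on which the infinitesimal spectral flow is defined.

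In the examples, $\N$ is the algebra of all bounded operators on a Hilbert space. The first two lie outside the trace compatible setting.

\begin{example}
Let $L$ be $-\nabla^2$ or the free Dirac operator on $\R^d$. Let $H=L+W$, where $W$ is a bounded Hermitian matrix potential, and let $E=E_H(\Delta)$ with $\Delta$ bounded. The operator $(L+i)^{-1}$ is convolution with a kernel in $L^1\cap L^s$ for some $s>1$, and
$$E=(L+i)^{-1}\big(E(H+i)E-WE\big).$$
Finitely many applications of Young's inequality show that $E$ maps $L^2$ to $L^\infty$, with a bound depending only on $L$, $\Delta$ and $\|W\|_\infty$. Hence $\|gE\|_2\le C\|g\|_{L^2}$ for functions $g$, and $\|EVE\|_1\le C\|V\|_{L^1}$ for potentials $V$. So $H+V_r$ is summable whenever $V_r$ is absolutely continuous in $L^1\cap L^\infty$.

For $d\ge5$ and $H_0=-\nabla^2$, the left side of \eqref{F: Krein} may be undefined for such potentials. Let $x_k=(3k,0,\dots,0)$ and $\varepsilon_k=k^{-2/(d+4)}$. Let $V$ be the indicator of the union of the balls $B(x_k,\varepsilon_k)$; it is integrable. Take a Schwartz function $e\ge0$ with compactly supported Fourier transform and $e\ge1$ on the unit ball. Take a nonzero smooth $h\ge0$ supported in that ball. Put
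$$e_k=e(\cdot-x_k),\qquad h_k=\varepsilon_k^{2-d/2}h\big((\cdot-x_k)/\varepsilon_k\big),\qquad g_k=(H_0-i)h_k.$$
Both $(e_k)$ and $(g_k)$ are Bessel sequences. For $P=E_0([-a,a])$ with $a$ large,
$$\langle R_0VPe_k,g_k\rangle=\int Ve_kh_k\ge k^{-1}\int h.$$
So $R_0VP$ is not trace class. By Proposition~\ref{P: segments}(b), neither is $f(H_0+V)-f(H_0)$ for some test function $f$.
\end{example}

\begin{example}
Let $O(t)$ be the rotation of the plane through the angle $t$, and let
$$H_r=\bigoplus_{k\ge1}O(r/k)\diag(0,k)\,O(-r/k).$$
This path is of bounded type. It is summable, since only the blocks with $k\in\Delta$ contribute to $\dot H_r^\Delta$. The compression of $H_1-H_0$ to $\ker H_0$ has eigenvalues $k\sin^2(1/k)$ and is not trace class. So the endpoints lie in no affine space on which the infinitesimal spectral flow is defined.
\end{example}

The remaining examples concern the hypotheses. The first two show that convergence of the scalar integrals \eqref{F: def} cannot replace \eqref{F: summable}.

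\begin{example}
\emph{There is a line $H_r=H_0+rV$, with $V$ bounded, on which $E_r(\Delta)VE_r(\Delta)$ is trace class for all real $r$ and all bounded $\Delta$, such that \eqref{F: def} converges for all test functions to a measure with an atom.}

Let $b_k\ge0$ be continuous, supported in $[\frac1{k+1},\frac1k]$, with integral $1$. Put $\beta_k=b_k-b_{k+1}$. We first construct Hermitian matrices $A_k,B_k$ with $\|B_k\|\le2$, and positive integers $m_k$, with the following property. For $|r|\le k$, the matrix $A_k+rB_k$ has exactly one eigenvalue $\lambda_k(r)$ in $(-k,k)$, counting multiplicity, and
\begin{equation}\label{F: blocks}
 |\lambda_k(r)|\le2^{-k},\qquad|m_k\lambda_k'(r)-\beta_k(r)|\le2^{-k}.
\end{equation}
Every real polynomial is a limit in $C^1[-k,k]$ of real linear combinations of the functions $(a+r)^{-1}$ with $a\ge2k+1$, as one sees by expanding in powers of $1/a$. So there is a function
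$$q(r)=cr-r^2\sum_j\frac{c_j}{a_j+r},\qquad a_j\ge2k+1,\quad c_j\ne0,$$
with $|q'-\beta_k|<2^{-k-1}$ on $[-k,k]$. Let $s_j=\sgn c_j$, let $v$ be the column with entries $|c_j|^{1/2}$, and put
$$
 A_k=\begin{pmatrix}0&0\\0&\diag(s_ja_j)\end{pmatrix},\qquad
 B_k=\begin{pmatrix}c/m&m^{-1/2}v^*\\m^{-1/2}v&\diag(s_j)\end{pmatrix}.
$$
As $m\to\infty$, one eigenvalue $\lambda(r)$ tends to $0$ and the others leave $[-k,k]$, uniformly for $|r|\le k$. The small eigenvalue satisfies
$$m\lambda=cr-r^2\sum_j\frac{|c_j|}{s_j(a_j+r)-\lambda}.$$
Differentiating this equation shows that $m\lambda'\to q'$ uniformly. So a large $m=m_k$ gives \eqref{F: blocks}.

Let $H_r$ be the direct sum over $k$ of $m_k$ copies of $A_k+rB_k$. Fix $r$ and $\Delta$. For large $k$, the $k$th group of blocks contributes at most $m_k|\lambda_k'(r)|\le|\beta_k(r)|+2^{-k}$ to $\|E_r(\Delta)VE_r(\Delta)\|_1$. Only finitely many $\beta_k(r)$ are nonzero, so this norm is finite.

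Let $\phi$ be a test function. Write the contribution of the $k$th group to $\Phi_r(\phi)$ as $\phi(0)\beta_k(r)+\rho_k(r)$. For large $k$ this contribution is $m_k\lambda_k'(r)\phi(\lambda_k(r))$, so \eqref{F: blocks} gives $\sum_k\int_0^1|\rho_k|<\infty$. Since $\sum_k\beta_k=b_1$ pointwise, while $\int_0^1\beta_k=0$, we obtain
$$
 \int_0^1\Phi_r(\phi)\,dr=\phi(0)+\sum_k\int_0^1\rho_k\,dr=\phi(0)+\sum_k\int\phi\,\xi_k\,d\lambda ,
$$
where $\xi_k$ is the spectral shift function of the $k$th group. Its $L^1$ norm on $(-k,k)$ is $m_k|\lambda_k(1)-\lambda_k(0)|\le2^{-k}$. Hence $\sum\xi_k$ is locally integrable, and $\xi$ has a unit atom at $0$. In particular, semiboundedness cannot be omitted from Theorem~\ref{T: main}(vi).
\end{example}

\begin{example}
\emph{There is a $C^1$ path of bounded operators with $\dot H_r$ of finite rank and $\Phi_r=0$ for all $r$, such that $H_1-H_0$ is a projection of rank one.}

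Let $H_0$ be diagonal, with each dyadic rational in $[0,1]$ as an eigenvalue of infinite multiplicity. Let $H_1$ be obtained by changing the eigenvalue of one basis vector from $0$ to $1$. Two basis vectors with current eigenvalues $a,b$ can exchange them by a rotation of their plane. This is a path of length $O(|a-b|)$ on which $\dot H=[K,H]$ with $K$ of finite rank, so that $\Phi=0$.

Say that a basis vector has defect $(a,b)$ if its current eigenvalue is $a$ and its eigenvalue for $H_1$ is $b\ne a$. Exchange it first with an unused vector of eigenvalue $m=(a+b)/2$, and then with an unused vector of eigenvalue $b$. This replaces the defect $(a,b)$ by the two defects $(a,m)$ and $(m,b)$. At stage $n\ge0$, treat all $2^n$ defects simultaneously, in orthogonal planes. This stage has length $O(2^{-n})$ in operator norm and ends within $2^{-n-1}$ of $H_1$. Run it in a time proportional to $2^{-n/2}$, with zero speed at the ends of each rotation. The result is the required path.

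Path independence and Krein's formula both fail for this path. Its length is finite in every Schatten norm with $p>1$, so none of these norms can replace the trace norm in \eqref{F: summable}.
\end{example}

\begin{example}
\emph{Compactness is needed in Theorem~\ref{T: general}.} Let $C_0,C_1$ be any bounded self-adjoint operators with trace class difference, and put
$$A_r=\big(C_0+r(C_1-C_0)\big)\oplus C_0^{\oplus\infty}\oplus C_1^{\oplus\infty}.$$
Then $WA_1W^*=A_0$ for some unitary $W$. Fix $c>\max_r\|A_r\|$. Follow the path $A_r\oplus c$, and then conjugate by $e^{tK}$, $0\le t\le\pi/2$, successively for
$$K=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad\text{and}\qquad K=\begin{pmatrix}0&W\\-W^*&0\end{pmatrix}.$$
These two rotations lead from $A_1\oplus c$ through $c\oplus A_1$ back to $A_0\oplus c$. Their generators are off-diagonal, so $\dot H^\Delta=0$ along them for all short intervals $\Delta$. The loop is therefore locally summable on $\R$, and its $\xi$ is the spectral shift function of the pair $C_0,C_1$.

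For loops of compact type the constant in Proposition~\ref{P: winding} can be nonzero. The operators $-i\,d/dx$ on $[0,1]$ with boundary condition $\psi(1)=e^{2\pi ir}\psi(0)$ have eigenvalues $2\pi(n+r)$, $n\in\mathbb Z$, and give $\xi=1$.
\end{example}

\begin{example}
\emph{The limits at infinity are needed in Theorem~\ref{T: main}\textup{(iii)}.} Let $H_0e_n=ne_n$ and $H_1e_n=\sigma(n)e_n$ for $n\ge0$. Here $\sigma(n)=n+2$ for even $n$, $\sigma(n)=n-2$ for odd $n\ge3$, and $\sigma(1)=0$. The segment is summable. The even indices contribute $1_{(0,\infty)}$ to $\xi$ and the odd indices contribute $-1_{(0,\infty)}$, so $\xi=0$. But for $f(x)=\sin^2(\pi x/2)$, the operator $f(H_1)-f(H_0)$ has rank one and trace $-1$.
\end{example}

\end{document}
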